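# Generic Measures: a Levy-Solovay theorem for precipitous ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small forcing is known to preserve precipitous ideals. I show that it does not create them, at any regular uncountable $\kappa$ with $2^{<\kappa}\le\kappa^+$. More generally, such a cardinal carries a precipitous ideal exactly when it is the critical point of a generic elementary embedding added by forcing of size at most $2^\kappa$. The bound $2^\kappa$ is optimal.

The Levy-Solovay theorem [LevSol67] has two halves: forcing of size less than $\kappa$ cannot destroy the measurability of $\kappa$, and it cannot create it. Hamkins's Gap Forcing Theorem [Ham99], [Ham01] carries the second half far beyond small forcing, by restricting the embeddings of the extension to the ground model. Precipitous ideals are the generic counterpart of measures. They have the same consistency strength, but they can live on cardinals as small as $\omega_1$ [JMMP80]. For them the first half is a theorem of Kakuda [Kak81] (see also Magidor [Mag80]): after $\kappa$-c.c. forcing, a precipitous ideal on $\kappa$ generates a precipitous ideal. That work concerns ideals that come from the ground model. As far as I know the second half has remained open, even under the GCH:

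*Can small forcing, such as adding a Cohen real, put a precipitous ideal on a cardinal that had none?*

I prove here that it cannot, provided that $2^{<\kappa}\le\kappa^+$. This covers every inaccessible cardinal, every regular uncountable cardinal under the GCH, and $\omega_1$ whenever the continuum is at most $\aleph_2$.

The natural first step is to restrict a generic ultrafilter for the new ideal to the ground model $V$. The resulting ultrapower of $V$ is well-founded. But the ideal may depend on the small generic, and nothing suggests that the restricted ultrafilter is generic for an ideal of $V$. Precipitousness is fragile in this respect: even the normal ideal derived from a precipitous ideal need not be precipitous, by examples of Laver and Gitik (see [Git08]). So the real problem is to pass from an arbitrary generic embedding to a precipitous ideal.

That problem has a history of its own. Cardinals with generic embeddings but perhaps no precipitous ideals were studied by Donder and Levinski [DonLev89]. The work closest to mine is that of Gitik and Magidor [GitMag08], Gitik [Git10], and Ferber and Gitik [FerGit10]. They construct ideals from trees of conditions, using large antichains of sets to separate the successors of each node, and I borrow that device from them. Their method gives normal ideals whose generic ultrapowers are well-founded up to the image of a prescribed ordinal. It gives full precipitousness under additional hypotheses or after further forcing. For a Levy-Solovay theorem, however, one needs a fully precipitous ideal in the ground model itself.

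I obtain one by a coding argument that resembles the one behind the Gap Forcing Theorem. In the proof of its Key Lemma [Ham01], a new sequence added by the first factor of a forcing steers a path through a tree of conditions in the second, so that the outcome records the sequence. At the end of [Ham99] the same is done with ultrapowers: a Cohen real steers an iteration of measures, and its digits can be read from the ground model sets that the measures contain. In both places the record serves to reach a contradiction. Here a similar record is used constructively, since an ultrafilter that records the whole generic filter is itself generic for an ideal. The difficulty is that steering an ultrafilter to record its own generic can destroy the genericity that made it well-founded. I therefore use a product of two ultrafilters, and let each record the generic filter of the other.

Throughout, $\kappa$ is regular and uncountable, and $Z$ denotes a set of size $\kappa$. An *ideal* on $Z$ is always proper and $\kappa$-complete and contains the singletons. It is *$\mu$-saturated* if there are not $\mu$ many positive sets whose pairwise intersections lie in the ideal. An ideal $I$ is *precipitous* if $P(Z)/I$ forces the generic ultrapower to be well-founded. Every $\kappa^+$-saturated ideal on $\kappa$ is precipitous [Jec03, Chapter 22].

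In a forcing extension of $V$, a *$V$-measure* on $Z$ is an ultrafilter $U$ on $P(Z)^V$ with the following properties.

(a) No singleton belongs to $U$.

(b) Every function in $V$ from $Z$ to an ordinal below $\kappa$ is constant on a set in $U$.

(c) The relation $f<_Ug$, meaning $\{z\mid f(z)<g(z)\}\in U$, is well-founded on the functions $f:Z\to\mathrm{Ord}$ of $V$.

I write $|f|_U$ for the rank of $f$ in this relation. A forcing notion *adds a $V$-measure* if it forces that there is one. If $j:V\to M$ is a generic elementary embedding with $M$ transitive and critical point $\kappa$, then $\{X\in P(\kappa)^V\mid\kappa\in j(X)\}$ is a $V$-measure. Conversely, the ultrapower by a $V$-measure is such an embedding.

**Generic Measure Theorem.** *Suppose that $2^{<\kappa}\le\kappa^+$. Then $\kappa$ carries a precipitous ideal if and only if some forcing of size at most $2^\kappa$ adds a $V$-measure on $\kappa$. With no assumption on $2^{<\kappa}$, the existence of such a forcing implies that $\kappa$ carries an ideal that is either precipitous or $2^{<\kappa}$-saturated.*

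Two limitations should be stated. I do not settle the Levy-Solovay question when $2^{<\kappa}>\kappa^+$, where I have only the dichotomy in the last sentence of the theorem. Also, I do not claim that the ideal is normal. Gitik [Git13] has shown that $\omega_1$ can carry a precipitous ideal without carrying a normal one.

The proof takes three lemmas. For a poset $\mathbb B$, let $\mathbb B^Z$ be the poset of all functions from $Z$ to $\mathbb B$, computed in $V$ and ordered pointwise. For a subset $X$ of $Z\times Z$ and a function $f$ on $Z\times Z$, write $X_z=\{y\mid (z,y)\in X\}$ and $f_z(y)=f(z,y)$. The first lemma is a form of the Fubini product. What matters in it is that $U$ and $H$ need not be mutually generic.

**Lemma 1.** *Let $\dot U$ be a $\mathbb B$-name for a $V$-measure on $Z$. Suppose that in some forcing extension $U$ is a $V$-measure on $Z$ and $H\subseteq\mathbb B^Z$ is a $V$-generic filter. Then*
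$$U\otimes H=\bigl\{X\in P(Z\times Z)^V\ \bigm|\ \exists h\in H\ \ \{z\mid h(z)\Vdash X_z\in\dot U\}\in U\bigr\}$$
*is a $V$-measure on $Z\times Z$. Moreover, for $X\in P(Z)^V$ we have $X\times Z\in U\otimes H$ if and only if $X\in U$.*

**Proof:** If $\langle D_z\mid z\in Z\rangle\in V$ is a sequence of dense subsets of $\mathbb B$, then $\prod_zD_z$ is dense in $\mathbb B^Z$, and so it meets $H$. I use this repeatedly.

Given $X\subseteq Z\times Z$ in $V$, choose $h\in H$ such that every $h(z)$ decides whether $X_z\in\dot U$, and let
$$X^*=\{z\mid h(z)\Vdash X_z\in\dot U\}.$$
This set belongs to $V$. Since any two members of $H$ have a common extension, $X^*$ does not depend on the choice of $h$, and it includes $\{z\mid h'(z)\Vdash X_z\in\dot U\}$ for every $h'\in H$. Writing $W=U\otimes H$, we therefore have
$$X\in W\iff X^*\in U.$$
The map $X\mapsto X^*$ preserves complements and finite intersections, as one sees by choosing a single $h$ for the sets involved. So $W$ is an ultrafilter. Since $(X\times Z)^*=X$, the last assertion holds. Since $X^*$ is empty when $X$ is a singleton, (a) holds.

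For (b), let $f:Z\times Z\to\gamma$ be in $V$, where $\gamma<\kappa$. Choose $h\in H$ such that every $h(z)$ decides the value that $f_z$ takes on a set in $\dot U$. These values form a function from $Z$ to $\gamma$ in $V$, which has some constant value $i$ on a set in $U$. Then $h$ witnesses that $f^{-1}\{i\}\in W$.

For (c), let $f:Z\times Z\to\mathrm{Ord}$ be in $V$. Choose $h\in H$ such that every $h(z)$ decides the ordinal $|f_z|_{\dot U}$, and call that ordinal $f^*(z)$. Again $f^*$ lies in $V$ and does not depend on $h$. Suppose that $f<_Wg$, and let $X\in W$ be the set on which $f<g$. Choose one $h\in H$ that serves for $f$, $g$ and $X$. For $z\in X^*$ the condition $h(z)$ forces $f_z<_{\dot U}g_z$, and so $f^*(z)<g^*(z)$. Thus $f<_Wg$ implies $f^*<_Ug^*$. Since $<_U$ is well-founded, so is $<_W$. $\square$

To record information in a measure one needs many exclusive alternatives. Let $\dot U$ be a $\mathbb B$-name for a $V$-measure on $Z$. A *fork* below $b\in\mathbb B$ is a family $\langle(c_i,X_i)\mid i\in E\rangle$ in $V$, with $c_i\le b$ and $X_i\subseteq Z$, such that $c_i\Vdash X_i\in\dot U$ for each $i$, and $b$ forces that $X_i\in\dot U$ for at most one $i$. Call $\dot U$ *$\mu$-wide* if below every condition there is a fork indexed by $\mu$. There are then forks indexed by any set of size at most $\mu$.

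**Lemma 2.** *Suppose that $\dot U$ is a $2^{<\kappa}$-wide $\mathbb B$-name for a $V$-measure on $\kappa$. Then there is a $2^\kappa$-wide $\mathbb B\times\mathbb B^\kappa$-name for a $V$-measure on $\kappa\times\kappa$.*

**Proof:** Let $\dot W$ name $\dot U_G\otimes H$, where $G\times H$ is the generic filter. This is a $V$-measure by Lemma 1. Fix a condition $(b,h)$. For each $\alpha<\kappa$, choose a fork $\langle(c_{\alpha,s},X_{\alpha,s})\mid s\subseteq\alpha\rangle$ below $h(\alpha)$. For $a\subseteq\kappa$, define
$$h_a(\alpha)=c_{\alpha,a\cap\alpha},\qquad Y^a=\{(\alpha,\beta)\mid\beta\in X_{\alpha,a\cap\alpha}\}.$$
Then $(b,h_a)\le(b,h)$, and $(b,h_a)$ forces $Y^a\in\dot W$.

Suppose that $a\ne a'$. For all sufficiently large $\alpha$ we have $a\cap\alpha\ne a'\cap\alpha$, and so $h(\alpha)$ forces that $(Y^a\cap Y^{a'})_\alpha\notin\dot U$. By (a) and (b), a $V$-measure on $\kappa$ contains every final segment of $\kappa$. Hence $(b,h)$ forces the complement of $Y^a\cap Y^{a'}$ into $\dot W$. So the pairs $((b,h_a),Y^a)$ form a fork below $(b,h)$ indexed by $P(\kappa)$. $\square$

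The next lemma is the heart of the argument.

**Lemma 3.** *Suppose that $|\mathbb B|\le2^\kappa$ and that $\dot U$ is a $2^\kappa$-wide $\mathbb B$-name for a $V$-measure on $Z$. Then there is a precipitous ideal on $Z\times Z$.*

**Proof:** Note that $|\mathbb B^Z|\le(2^\kappa)^\kappa=2^\kappa$. Working in $V$, I construct a tree $T$ of height $\omega$. Each node $t$ carries a pair $(b_t,h_t)\in\mathbb B\times\mathbb B^Z$, and each node $s$ other than the root also carries a set $S_s\subseteq Z\times Z$, its *signal*. The pair at the root is arbitrary.

Suppose that $t$ is on an even level. Choose a fork $\langle(c_h,X_h)\mid h\le h_t\rangle$ below $b_t$, indexed by the extensions of $h_t$ in $\mathbb B^Z$. For each $h\le h_t$, give $t$ an immediate successor $s$ with
$$b_s=c_h,\qquad h_s=h,\qquad S_s=X_h\times Z.$$
At these levels the second coordinate moves freely, and the first records its move.

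Suppose that $t$ is on an odd level. For each $z\in Z$, choose a fork $\langle(c_{z,b},X_{z,b})\mid b\le b_t\rangle$ below $h_t(z)$, indexed by the extensions of $b_t$ in $\mathbb B$. For each $b\le b_t$, give $t$ an immediate successor $s$ with
$$b_s=b,\qquad h_s=\langle c_{z,b}\mid z\in Z\rangle,\qquad S_s=\{(z,y)\mid y\in X_{z,b}\}.$$
At these levels the first coordinate moves freely, and the second records its move. In both cases $(b_s,h_s)\le(b_t,h_t)$.

Now force with $T$, higher nodes being stronger, and let $x$ be the generic branch. Let $G\subseteq\mathbb B$ and $H\subseteq\mathbb B^Z$ be the filters generated by $\{b_t\mid t\in x\}$ and $\{h_t\mid t\in x\}$. If $D\in V$ is dense in $\mathbb B$, then every node on an odd level has an immediate successor $s$ with $b_s\in D$. So such nodes $s$ are dense in $T$, and $G$ meets $D$. Thus $G$ is $V$-generic. The even levels show in the same way that $H$ is $V$-generic. Consequently $U=\dot U_G$ is a $V$-measure in $V[G]$, and it remains one in $V[x]$, since it has a rank function. By Lemma 1, $W=U\otimes H$ is a $V$-measure on $Z\times Z$.

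I claim that if $t\in x$ and $s$ is the immediate successor of $t$ on $x$, then $S_s\in W$, while $S_{s'}\notin W$ for every other immediate successor $s'$ of $t$.

If $t$ is on an even level, let $s$ and $s'$ correspond to $h$ and $h'$. Since $c_h\in G$, we have $X_h\in U$. Since $b_t\in G$, at most one set of the fork lies in $U$, and so $X_{h'}\notin U$. The claim follows from the last assertion of Lemma 1.

If $t$ is on an odd level, then every $h_s(z)$ forces $(S_s)_z\in\dot U$, and $h_s\in H$, so $S_s\in W$. Also every $h_t(z)$ forces $(S_s\cap S_{s'})_z\notin\dot U$, and $h_t\in H$, so $S_s\cap S_{s'}\notin W$. Hence $S_{s'}\notin W$, and the claim is proved.

For $t\in T$, let $Y_t\in V$ be the intersection of the finitely many signals on the path from the root up to and including $t$, with $Y_t=Z\times Z$ at the root. If $t\in x$, then all these signals lie in $W$. If $t\notin x$, then the signal of the first node on the path that leaves $x$ does not. Thus
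$$Y_t\in W\iff t\in x.\tag{$*$}$$

Back in $V$, let $\dot W$ be the $T$-name for $W$, and let $e(Y)=[\![Y\in\dot W]\!]$ for $Y\subseteq Z\times Z$. This is a Boolean homomorphism from $P(Z\times Z)$ to the Boolean completion of $T$. Its kernel $I$ is proper and contains the singletons. It is also $\kappa$-complete. Indeed, given $Y^i\in I$ for $i<\gamma<\kappa$, send each point to the least $i$ with that point in $Y^i$, or to $\gamma$ if there is none. By (b) this function is forced to be constant on a set in $\dot W$, and the constant can only be $\gamma$.

By $(*)$, the range of $e$ contains the Boolean value $[\![t\in\dot x]\!]$ for every node $t$. So $e$ induces an isomorphism of $P(Z\times Z)/I$ with a dense subalgebra of the completion of $T$. Every generic ultrafilter for $I$ therefore has the form $\dot W_x$ for a generic branch $x$, and so it has a well-founded ultrapower. That is, $I$ is precipitous. $\square$

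**Proof of the Generic Measure Theorem:** If $I$ is a precipitous ideal on $\kappa$, then $P(\kappa)/I$ has size at most $2^\kappa$, and its generic ultrafilter is a $V$-measure.

Conversely, suppose that $|\mathbb B|\le2^\kappa$ and that $\dot U$ is a $\mathbb B$-name for a $V$-measure on $\kappa$. For $b\in\mathbb B$, let
$$I_b=\{X\subseteq\kappa\mid b\Vdash X\notin\dot U\}.$$
This is an ideal, by the argument just given for $I$. If some $I_b$ is $2^{<\kappa}$-saturated, then the second alternative of the theorem holds. When $2^{<\kappa}\le\kappa^+$, this ideal is $\kappa^+$-saturated and hence precipitous.

Otherwise, for each $b$ there are $2^{<\kappa}$ many sets $X_i\notin I_b$ with pairwise intersections in $I_b$. Choosing $c_i\le b$ that forces $X_i\in\dot U$, we obtain a fork below $b$. So $\dot U$ is $2^{<\kappa}$-wide. Lemma 2 provides a $2^\kappa$-wide name for a $V$-measure on $Z=\kappa\times\kappa$, for a poset that still has size at most $2^\kappa$. By Lemma 3 there is a precipitous ideal on $Z\times Z$, and a bijection transfers it to $\kappa$. $\square$

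I now turn to the consequences. In Corollaries 4 through 7, I assume that $2^{<\kappa}\le\kappa^+$ holds in the ground model; it may fail in the extension. To say that a forcing *creates no precipitous ideal on $\kappa$* means that if $\kappa$ carries one in the extension, then it carried one in the ground model.

**Corollary 4.** *No $\kappa^+$-c.c. forcing of size at most $2^\kappa$ creates a precipitous ideal on $\kappa$.*

**Proof:** Let $\lambda=(2^\kappa)^V$, and let $\mathbb P$ be the forcing. There are at most $\lambda^\kappa=\lambda$ nice $\mathbb P$-names for subsets of $\kappa$. Suppose that $p$ forces that $\dot J$ is a precipitous ideal on $\kappa$, and consider the iteration of $\mathbb P$ below $p$ followed by the $\dot J$-positive sets. The pairs $(q,\dot A)$ with $\dot A$ a nice name form a dense subset $\mathbb B$ of size at most $\lambda$.

A generic filter for $\mathbb B$ yields a $V$-generic $g\subseteq\mathbb P$ and a $V[g]$-measure $\bar U$ on $\kappa$. Let $U=\bar U\cap V$. Properties (a), (b) and (c) for $U$ are instances of the same properties for $\bar U$, since every function of $V$ lies in $V[g]$. So $\mathbb B$ adds a $V$-measure, and the theorem applies. $\square$

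This answers the question with which I began.

**Corollary 5.** *Small forcing neither creates nor destroys precipitous ideals. That is, if $|\mathbb P|<\kappa$ and $g\subseteq\mathbb P$ is $V$-generic, then $\kappa$ carries a precipitous ideal in $V[g]$ if and only if it carries one in $V$. The same holds for every $\kappa$-c.c. forcing of size at most $2^\kappa$.*

**Proof:** One direction is Corollary 4, and the other is Kakuda's theorem. $\square$

In particular, if $2^{\aleph_0}\le\aleph_2$ and $\omega_1$ carries no precipitous ideal, then it carries none after adding a Cohen real or a random real, or after forcing with a Suslin tree. Under the CH, Corollary 4 gives the same conclusion for adding a Cohen subset of $\omega_1$.

The result extends to long iterations, whose tails are often highly closed.

**Corollary 6.** *Suppose that $\mathbb P$ is $\kappa^+$-c.c. of size at most $2^\kappa$, and that $\mathbb P$ forces that $\dot{\mathbb Q}$ adds no subsets of $2^\kappa$. Then $\mathbb P*\dot{\mathbb Q}$ creates no precipitous ideal on $\kappa$.*

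**Proof:** An ideal on $\kappa$ is precipitous if and only if, whenever $A_0,A_1,\ldots$ are maximal antichains of positive sets below a positive set, each refining the last, there are sets $X_0\supseteq X_1\supseteq\cdots$ with $X_n\in A_n$ and $\bigcap_nX_n\neq\emptyset$ [Jec03, Chapter 22]. All these objects are coded by subsets of $P(\kappa)$. So forcing that adds no subsets of $2^\kappa$ leaves the collection of precipitous ideals on $\kappa$ unchanged. Now apply Corollary 4. $\square$

The existence of a precipitous ideal can also be tested with a single forcing notion.

**Corollary 7.** *The cardinal $\kappa$ carries a precipitous ideal if and only if $\mathrm{Col}(\omega,2^\kappa)$ adds a $V$-measure on $\kappa$.*

**Proof:** The collapse has size $2^\kappa$, and it adds a $V$-generic filter for every poset of size at most $2^\kappa$. $\square$

Larger forcing behaves differently, as the next corollary shows. It needs no assumption on cardinal arithmetic.

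**Corollary 8.** *If $\mathbb B$ adds a $V$-measure on $\kappa$ and $\lambda\ge|\mathbb B|+2^\kappa$, then $\mathrm{Col}(\kappa^+,\lambda)$ forces that $\kappa$ carries a precipitous ideal. Hence if any set forcing puts a precipitous ideal on $\kappa$, then so does a forcing that adds no $\kappa$-sequences.*

**Proof:** Let $K$ be generic for the collapse. In $V[K]$ we have $2^\kappa=\kappa^+$ and $|\mathbb B|\le\kappa^+$. The collapse adds no functions from $\kappa$ to the ordinals, so every $V$-measure on $\kappa$ is a $V[K]$-measure. A $V[K]$-generic filter on $\mathbb B$ is $V$-generic, and so it provides one. Now apply the theorem in $V[K]$. For the last assertion, restrict a generic ultrafilter to $V$ as in the proof of Corollary 4. $\square$

For example, if $\delta>\kappa$ is a Woodin cardinal, then the stationary tower up to $\delta$ has size $\delta$, and below a suitable condition it adds a generic embedding with critical point $\kappa$ [Lar04]. So $\mathrm{Col}(\kappa^+,\delta)$ puts a precipitous ideal on $\kappa$. For $\kappa=\omega_1$, Ferber and Gitik [FerGit10] obtained a normal precipitous ideal in this extension, assuming in addition that some function from $\omega_1$ to $\omega_1$ has Galvin-Hajnal rank $\omega_2$.

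It remains to see that the size bound is the right one. Schimmerling and Veličković [SchVel04] showed that $\omega_1$ carries no precipitous ideal in the fine-structural models $L[E]$, including those with Woodin cardinals. Since these models satisfy the GCH, they satisfy the hypothesis below.

**Observation 9.** *The bound $2^\kappa$ in the Generic Measure Theorem cannot be raised to $(2^\kappa)^+$. Suppose that the GCH holds, that $\delta$ is a Woodin cardinal, and that $\omega_1$ carries no precipitous ideal. Then there is a forcing extension $\bar V$ in which $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_2$ and $\omega_1$ carries no precipitous ideal, although forcing of size $\aleph_3$ adds a $\bar V$-measure on $\omega_1$. Moreover, forcing of size $\aleph_3$ over $\bar V$ creates a precipitous ideal on $\omega_1$.*

**Proof:** Let $\mathbb B$ be the stationary tower up to $\delta$, below a condition forcing the critical point to be $\omega_1$. Let $\bar V$ be the extension by $\mathrm{Col}(\omega_3,\delta)$. This forcing adds no $\omega_2$-sequences. So it preserves the values of $2^{\aleph_0}$ and $2^{\aleph_1}$, and by the proof of Corollary 6 it adds no precipitous ideal on $\omega_1$. In $\bar V$ the poset $\mathbb B$ has size $\aleph_3$, and it adds a $\bar V$-measure, as in the proof of Corollary 8. By that corollary, $\mathrm{Col}(\omega_2,\omega_3)$ forces over $\bar V$ that $\omega_1$ carries a precipitous ideal, and this collapse has size $\aleph_3^{\aleph_1}=\aleph_3$. $\square$
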